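\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newtheorem{question}{Open Question}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\maxsupp}{\mathrm{maxsupp}}
\newcommand{\minsupp}{\mathrm{minsupp}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\cat}{{}^\frown}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Divisibility and Borel Mad Families in Infinite Dimensional Vector Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Over every countable field other than $\F_2$, we construct a closed maximal almost disjoint family of subspaces of the vector space of countable dimension. This answers a question of Smythe. Together with a result of Horowitz and Shelah, it shows that Mathias's theorem on mad families holds in such a space exactly when the space is indivisible. We also construct an infinite Borel maximal almost orthogonal family of projections on Hilbert space, so the noncommutative form of Mathias's theorem is false.
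\end{abstract}

\section{Introduction}

This paper uses the divisibility of vector spaces to build, explicitly, objects whose analogues for sets require the axiom of choice. We begin with the notions involved.

Let $\F$ be a countable field, possibly finite, and let $V$ be a vector space of countably infinite dimension over $\F$. We write $\Sub(V)$ for the set of infinite dimensional subspaces of $V$. It is a $G_\delta$ subset of $2^V$, and the words closed, Borel and analytic refer to the resulting Polish topology.

\begin{definition}
\begin{enumerate}
\item The space $V$ is {\em indivisible} if, whenever it is partitioned into two parts, one part contains an infinite dimensional affine subspace.
\item Two subspaces $X,Y\in\Sub(V)$ are {\em almost disjoint} if $X\cap Y$ has finite dimension. We say that $X$ is {\em almost contained} in $Y$ if $X\cap Y$ has finite codimension in $X$.
\item A {\em mad family} is an infinite set $\CA\subseteq\Sub(V)$ of pairwise almost disjoint subspaces such that no $X\in\Sub(V)$ is almost disjoint from all members of $\CA$.
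\item A mad family $\CA$ is {\em decisive} if every $X\in\Sub(V)$ either is almost contained in a member of $\CA$ or contains continuum many members of $\CA$.
\end{enumerate}
\end{definition}

Laflamme, Nguyen Van Th\'e, Pouzet and Sauer \cite{LNPS} examined how much of the Graham--Leeb--Rothschild theorem \cite{GLR} remains true in infinite dimension. Already the pigeonhole principle depends on the field. The positive half of the next statement is Hindman's theorem. The negative half is folklore and is proved in \cite{LNPS}.

\begin{theorem}\label{thm:div}\cite{Hi,LNPS}
The space $V$ is indivisible if and only if $\F=\F_2$.
\end{theorem}

A good deal of Ramsey theory survives over the other fields. It is shown in \cite{LNPS} that over a finite field $V$ is {\em weakly indivisible}: if a set contains no affine subspace of some finite dimension, then its complement contains one of infinite dimension. Following Gowers \cite{Go}, Rosendal \cite{Ro} proved a game theoretic Ramsey theorem for analytic sets of block sequences which needs no pigeonhole principle, and Smythe \cite{Sm1} developed a local version of it.

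A standard test for an infinite dimensional Ramsey theory is the theorem of Mathias \cite{Ma} that no infinite maximal almost disjoint family of subsets of $\omega$ is analytic. There are no such families at all in Solovay's model \cite{To}; see \cite{ST} for the connection with the Ramsey property. Smythe \cite{Sm2} asked whether a mad family of subspaces can be analytic, and ruled this out under an additional hypothesis called fullness. Further results, including a ZFC construction of completely separable mad families of subspaces, are due to Yung \cite{Yu}. To our knowledge the question has been settled for one field only, by Horowitz and Shelah.

\begin{theorem}\label{thm:HS}\cite{HS1}
If $\F=\F_2$, then no mad family in $V$ is analytic.
\end{theorem}

We prove that the opposite holds for every other field. By Theorems~\ref{thm:finite} and~\ref{thm:infinite}, {\em if $\F\neq\F_2$ then $V$ has a closed mad family, which is moreover decisive}. Thus indivisibility is exactly the condition under which Mathias's theorem holds in $V$ (Corollary~\ref{cor:equiv}), and weak indivisibility is no substitute for it. The two constructions start from the two divisibility arguments in \cite{LNPS}: the oscillation function for finite fields, and a recursive choice of points in general position for infinite fields.

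The same problem arises for projections on Hilbert space, where almost disjointness is replaced by compactness of the product. Maximal families of this kind were studied by Wofsey \cite{Wo} and Bice \cite{Bi}. We show in Theorem~\ref{thm:hilbert} that {\em there is an infinite Borel maximal almost orthogonal family of projections}. Here divisibility is supplied by the distortion theorem of Odell and Schlumprecht \cite{OS}.

Two earlier ideas lie behind the proofs. Horowitz and Shelah \cite{HS2} obtained a Borel maximal eventually different family of functions by making its members carry codes. Sequences in which each vector codes its predecessors go back to Maurey and Rosenthal \cite{MR}, and the rapid sequences of Section~\ref{sec:hilbert} are modelled on those of Gowers and Maurey \cite{GM}. Coding alone does not give almost disjointness, because the span of one coded sequence contains many others. Our task is to decide which coded vectors to keep.

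\section{The Tree Structure}\label{sec:tree}

We identify $V$ with the space of finitely supported functions from $\omega$ to $\F$. For $x\neq0$, let $\minsupp(x)$ and $\maxsupp(x)$ be the least and greatest elements of the support of $x$, and let $\check x$ and $\hat x$ be the respective values of $x$ there. We write $x<y$ if
\[ \maxsupp(x)+1<\minsupp(y), \]
so that at least one coordinate lies between the two supports.

A {\em block sequence} is a finite or infinite sequence $x_1<x_2<\cdots$ with $\hat x_i=1$ for all $i$. The span of a block sequence $t$ is denoted by $V_t$. If $t$ is finite, $|t|$ is its length and $m(t)$ is the greatest element of the support of its last term, with $m(\emptyset)=-1$. We write $t<x$ if $m(t)+1<\minsupp(x)$, and $t\cat x$ for the sequence obtained by appending $x$ to $t$. The longest common initial segment of $s$ and $t$ is $s\wedge t$.

A {\em tree} is a nonempty set $\CT$ of finite block sequences which is closed under initial segments. A {\em branch} of $\CT$ is an infinite sequence whose finite initial segments all lie in $\CT$.

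\begin{definition}
\begin{enumerate}
\item A tree $\CT$ is {\em separated} if $V_s\cap V_t=V_{s\wedge t}$ for all $s,t\in\CT$.
\item A tree $\CT$ is {\em saturated} if for all $t\in\CT$ and $X\in\Sub(V)$, either $t\cat x\in\CT$ for some $x\in X$, or $X$ is almost contained in $V_b$ for some branch $b$.
\end{enumerate}
\end{definition}

\begin{prop}\label{prop:tree}
If $\CT$ is separated and saturated, then the set $\CA$ of spans of its branches is a closed decisive mad family.
\end{prop}

\begin{proof}
For distinct branches $b$ and $c$, the space $V_b\cap V_c=V_{b\wedge c}$ has finite dimension.

Suppose that $X\in\Sub(V)$ is not almost contained in a member of $\CA$. The same is then true of each subspace of finite codimension in $X$. By saturation, every $t\in\CT$ has extensions $t\cat x\in\CT$ with $x\in X$ and $\minsupp(x)$ arbitrarily large. Hence continuum many branches have all their terms in $X$. This applies in particular to $X=V$, since the gaps between supports give each $V_b$ infinite codimension. So $\CA$ is infinite, maximal and decisive.

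It remains to see that $\CA$ is closed. Suppose that $z\in V_s$ for some $s\in\CT$. By separation there is a node $\tau(z)\in\CT$ such that, for $t\in\CT$, we have $z\in V_t$ if and only if $\tau(z)$ is an initial segment of $t$. Consequently $X\in\Sub(V)$ belongs to $\CA$ if and only if, for all $z,z'\in X$, the nodes $\tau(z)$ and $\tau(z')$ are defined and comparable, and $V_{\tau(z)}\subseteq X$. A failure of this condition is witnessed by the membership or nonmembership in $X$ of at most two vectors.
\end{proof}

Saturation will be verified by means of the following finite dimensional criterion.

\begin{lemma}\label{lem:criterion}
Let $\CT$ be separated, $X\in\Sub(V)$ and $d\in\omega$. Suppose that for every finite dimensional $W\subseteq X$ there is $s\in\CT$ such that $W\cap V_s$ has codimension at most $d$ in $W$. Then $X$ is almost contained in $V_b$ for some branch $b$.
\end{lemma}

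\begin{proof}
Write $X$ as the union of an increasing sequence of subspaces $W_n$ of dimension $n$, and let $s_n$ be the node given for $W_n$. If $n\leq k$, both $W_n\cap V_{s_n}$ and $W_n\cap V_{s_k}$ have codimension at most $d$ in $W_n$. By separation, $W_n\cap V_{s_n\wedge s_k}$ has codimension at most $2d$ in $W_n$. In particular $|s_n\wedge s_k|\geq n-2d$, so the $s_k$ converge to a branch $b$.

For fixed $n$ and large $k$, the node $s_n\wedge s_k$ is an initial segment of $b$. Thus $W_n\cap V_b$ has codimension at most $2d$ in $W_n$ for every $n$, and $X\cap V_b$ has codimension at most $2d$ in $X$.
\end{proof}

\section{Vector spaces of countable dimension}\label{sec:vs}

\subsection{Mad Families over Finite Fields}

Let $\F$ have $q$ elements, where $q\geq3$. As in \cite{LNPS}, the {\em oscillation} $\osc(x)$ of a nonzero vector is obtained by listing its nonzero values in order and counting the consecutive pairs which differ. It is unchanged when $x$ is multiplied by a nonzero scalar. If $u<y$, then $\osc(u+y)$ equals $\osc(u)+\osc(y)$ when $\hat u=\check y$, and is larger by one otherwise. The first lemma is the divisibility argument from \cite{LNPS}, and it is the only place where $q\geq3$ is needed.

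\begin{lemma}\label{lem:osc}
Let $X\in\Sub(V)$, $p\geq1$ and $k\in\Z$. There are $y\in X$ with $\minsupp(y)$ arbitrarily large such that $\check y=1$ and $\osc(y)\equiv k\pmod p$.
\end{lemma}

\begin{proof}
Take $y_1<\dots<y_p$ in $X$, as far out as required, with $\check y_1=1$. Rescaling $y_2,\dots,y_p$ in turn, we can make each $\check y_{i+1}$ equal to $\hat y_i$ or different from it, as we please. The oscillation of the sum can therefore be made equal to $\sum_i\osc(y_i)+j$ for any $j$ with $0\leq j<p$.
\end{proof}

Enumerate the finite block sequences without repetition as $t_0,t_1,\dots$, and put
\[ R(t_i)=\{k\in\Z: k\equiv2^i \pmod{2^{i+1}}\},\qquad \rho(t_i)=2^{-i-1}. \]
The residue classes $R(t)$ are pairwise disjoint, and $\rho(t)$ is the density of $R(t)$. A nonzero vector $x$ is a {\em candidate} if there is a finite block sequence $t$ with $t<x$ and $\osc(x)\in R(t)$. This $t$ is unique. We call it the {\em parent} of $x$ and denote it by $\pi(x)$.

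A {\em tail} of a vector is obtained by replacing its values below some coordinate by zero. A candidate $x$ {\em governs} a vector $y$ if
\[ x \mbox{ is a tail of } y, \quad\mbox{and}\quad y \mbox{ is a tail of some vector in } V_{\pi(x)}+x. \]
A candidate $x$ is {\em accepted} if
\begin{enumerate}
\item every term of $\pi(x)$ is accepted, and
\item no accepted vector other than $x$ governs $x$.
\end{enumerate}
This is a definition by recursion on the pair $(\maxsupp(x),|\supp(x)|)$, ordered lexicographically. Indeed, the terms of $\pi(x)$ end before $x$ does, and a vector other than $x$ which governs $x$ is a proper nonzero tail of $x$. By induction, a nonzero multiple of an accepted vector is accepted, and it has the same parent.

Let $\CT$ consist of the finite block sequences $(x_1,\dots,x_n)$ in which each $x_i$ is accepted and has parent $(x_1,\dots,x_{i-1})$. We impose from the outset one further requirement on candidates: the parent $t=(x_1,\dots,x_n)$ of a candidate must be {\em coherent}, meaning that
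\[ (x_1,\dots,x_{i-1})<x_i \quad\mbox{and}\quad \osc(x_i)\in R\big((x_1,\dots,x_{i-1})\big) \]
for all $i\leq n$. By condition 1, the parent of every accepted vector then belongs to $\CT$.

\begin{lemma}\label{lem:unique}
Every vector is governed by at most one accepted vector.
\end{lemma}

\begin{proof}
Suppose that distinct accepted vectors $x$ and $x'$ govern $y$. Both are tails of $y$, so we may assume that $x'$ is a tail of $x$. Now $x$ is a tail of $y$, which is a tail of a vector in $V_{\pi(x')}+x'$. Hence $x'$ governs $x$, contrary to the acceptance of $x$.
\end{proof}

\begin{cor}\label{cor:separated}
The tree $\CT$ is separated.
\end{cor}

\begin{proof}
Let $s,t\in\CT$ and $0\neq z\in V_s\cap V_t$. Let $x$ be the last term of $s$ occurring in the expansion of $z$, and let $\lambda$ be its coefficient. Then $\lambda x$ is accepted and governs $z$. Define $x'$ and $\lambda'$ in the same way from $t$. Lemma~\ref{lem:unique} gives $\lambda x=\lambda'x'$, and so $x=x'$. Therefore $\pi(x)\cat x$ is an initial segment of both $s$ and $t$, and its span contains $z$.
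\end{proof}

To prove saturation we consider many candidates $u+y$ with a common tail $y$. A counting argument prevents most of them from being governed by a vector which begins inside $u$. If they are nevertheless all rejected, Lemma~\ref{lem:unique} makes a single vector responsible.

\begin{lemma}\label{lem:saturated}
The tree $\CT$ is saturated.
\end{lemma}

\begin{proof}
Let $t\in\CT$ and $X\in\Sub(V)$, and suppose that there is no $x\in X$ with $t\cat x\in\CT$. Then $X$ contains no accepted vector with parent $t$. Put $\rho=\rho(t)$, and choose $N>m(t)+1$ so large that
\begin{equation}\label{eq:N}
\sum_{s:\ m(s)\geq N}\rho(s)\leq\rho/2,
\end{equation}
where $s$ ranges over finite block sequences. Let $X'$ consist of the vectors of $X$ which vanish below $N$. It has finite codimension in $X$, so it suffices to check the hypothesis of Lemma~\ref{lem:criterion} for $X'$.

Let $W\subseteq X'$ be a nonzero finite dimensional subspace. Let $a$ be the least coordinate at which some vector of $W$ is nonzero, and put $W_0=\{u\in W:u(a)\neq0\}$. Then $|W_0|\geq|W|/2$.

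For $u\neq0$, let $g(u)=\osc(u)$ if $\hat u=1$, and $g(u)=\osc(u)+1$ otherwise. Thus $\osc(u+y)=g(u)+\osc(y)$ whenever $u<y$ and $\check y=1$. Write $u^s$ for the tail of $u$ on the coordinates greater than $m(s)$. Call $k\in\Z$ {\em good} for $u\in W_0$ if
\begin{enumerate}
\item[(i)] $g(u)+k\in R(t)$, and
\item[(ii)] $g(u^s)+k\notin R(s)$ for every $s$ with $N\leq m(s)<\maxsupp(u)$.
\end{enumerate}
Since $\F$ is finite, these are finitely many congruence conditions, and they have a common period $p$ for all $u\in W_0$. By \eqref{eq:N}, the integers which are good for a given $u$ have density at least $\rho/2$. Averaging over the residues modulo $p$, we find one $k$ which is good for all $u$ in a set $U\subseteq W_0$ with
\[ |U|\geq\rho|W|/4. \]
By Lemma~\ref{lem:osc}, choose $y\in X$ such that $\check y=1$, $\osc(y)\equiv k\pmod p$, and $u<y$ for all $u\in W_0$.

Let $u\in U$. By (i), $u+y$ is a candidate with parent $t$. It lies in $X$, so it is not accepted. As $t\in\CT$, it must be governed by an accepted vector $x\neq u+y$. Put $s=\pi(x)\in\CT$. Then $u+y=h+x$, where $h$ is a nonzero tail of a vector in $V_s$. It follows that
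\[ N\leq\maxsupp(h)\leq m(s)<\minsupp(x), \]
and so $x=(u+y)^s$. If $m(s)<\maxsupp(u)$, then $x=u^s+y$, and (ii) gives $\osc(x)\notin R(s)$, which is false. Hence $m(s)\geq\maxsupp(u)$, and $x$ is a tail of $y$. Since $y$ is a tail of $u+y$, we conclude that $x$ governs $y$.

By Lemma~\ref{lem:unique}, the vector $x$ and its parent $s$ do not depend on $u\in U$. Let $V'$ be the image of $V_s$ under the linear map which deletes all coordinates below $a$. For each $u\in U$, the vector $u+y-x$ is a tail of a vector in $V_s$ and its support begins at $a$, so it belongs to $V'$. Differences of elements of $U$ therefore lie in $W\cap V'$, whence
\[ |W\cap V'|\geq|U|\geq\rho|W|/4. \]
Finally, $V'$ is spanned by some terms of $s$ together with at most one truncated term, so $V'\cap V_s$ has codimension at most one in $V'$. The codimension of $W\cap V_s$ in $W$ is thus at most $1+\log_q(4/\rho)$. This bound does not depend on $W$.
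\end{proof}

Proposition~\ref{prop:tree} now gives the first of our main results.

\begin{theorem}\label{thm:finite}
If $\F$ is a finite field other than $\F_2$, then $V$ has a closed decisive mad family.
\end{theorem}

\subsection{Mad Families over Infinite Fields}

A vector space over an infinite field is not the union of finitely many proper subspaces. This allows the tree to be built one node at a time.

\begin{theorem}\label{thm:infinite}
If $\F$ is a countably infinite field, then $V$ has a closed decisive mad family.
\end{theorem}

\begin{proof}
Consider the pairs $(t,W)$ in which $t$ is a finite block sequence and $W$ is a finite dimensional subspace with $t<x$ for all nonzero $x\in W$. There are countably many. List them as $(t_n,W_n)$, $n\in\omega$, with each pair occurring infinitely often.

We define finite separated trees $\CT_0\subseteq\CT_1\subseteq\cdots$, starting from $\CT_0=\{\emptyset\}$. Suppose that $t_n\in\CT_n$ and that $W_n\not\subseteq V_{t_n}+V_s$ for every $s\in\CT_n$. Choose $x\in W_n$ outside all these finitely many subspaces, with $\hat x=1$, and put $\CT_{n+1}=\CT_n\cup\{t_n\cat x\}$. For $s\in\CT_n$, the choice of $x$ gives
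\[ V_{t_n\cat x}\cap V_s=V_{t_n}\cap V_s \quad\mbox{and}\quad (t_n\cat x)\wedge s=t_n\wedge s, \]
so $\CT_{n+1}$ is separated. In all other cases put $\CT_{n+1}=\CT_n$. The union $\CT$ of these trees is separated.

Let $t\in\CT$ and $X\in\Sub(V)$, and suppose that there is no $x\in X$ with $t\cat x\in\CT$. Let $X'$ consist of the vectors of $X$ which vanish on all coordinates up to $m(t)+1$, and let $W\subseteq X'$ be finite dimensional. The pair $(t,W)$ was considered after $t$ entered the tree, and no node was added at that stage. Hence $W\subseteq V_t+V_s$ for some $s\in\CT$, and $W\cap V_s$ has codimension at most $|t|$ in $W$. By Lemma~\ref{lem:criterion}, $X'$ is almost contained in the span of a branch, and so is $X$. Thus $\CT$ is saturated, and Proposition~\ref{prop:tree} applies.
\end{proof}

\subsection{Indivisibility}

Theorems~\ref{thm:div}, \ref{thm:HS}, \ref{thm:finite} and~\ref{thm:infinite} together answer Smythe's question for every countable field.

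\begin{cor}\label{cor:equiv}
The following are equivalent.
\begin{enumerate}
\item $V$ is indivisible.
\item $V$ has no analytic mad family.
\item $V$ has no closed decisive mad family.
\item $\F=\F_2$.
\end{enumerate}
\end{cor}

All choices in Sections~\ref{sec:tree} and~\ref{sec:vs} can be made from a fixed enumeration of $V$. The existence of mad families of subspaces for $\F\neq\F_2$ is therefore a theorem of ZF.

\section{Hilbert Space}\label{sec:hilbert}

Two orthogonal projections on $\ell_2$ are {\em almost orthogonal} if their product is compact, that is, if their images in the Calkin algebra are orthogonal. A family of pairwise almost orthogonal projections of infinite rank is {\em maximal} if no projection of infinite rank is almost orthogonal to all its members. The projections form a Polish space in the strong operator topology. We write $P_X$ for the projection onto a closed subspace $X$.

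Until the last step we work in real $\ell_2$. For finitely supported vectors and sequences of them we keep the notation $<$ and $m(t)$ of Section~\ref{sec:tree}, but vectors are now normalized by their length. We shall use the following theorem of Odell and Schlumprecht.

\begin{theorem}\label{thm:OS}\cite{OS}
There are sets $C_1,C_2,\dots$ of unit vectors of $\ell_2$ and numbers $\varepsilon_j\downarrow0$ such that each $C_j$ meets every infinite dimensional closed subspace, and $|\ip xy|<\varepsilon_{\min(i,j)}$ whenever $x\in C_i$, $y\in C_j$ and $i\neq j$.
\end{theorem}

Passing to a subsequence, we may assume that $\varepsilon_j\leq1/(3j)$. Let $D_j$ be the countable set of unit vectors which are multiples of finitely supported rational vectors and are at distance less than $1/(3j)$ from $C_j$. Then
\begin{equation}\label{eq:D}
|\ip xy|\leq\frac1{\min(i,j)}\qquad(x\in D_i,\ y\in D_j,\ i\neq j).
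\end{equation}

A {\em rapid sequence} is a finite or infinite sequence $x_1<x_2<\cdots$, given together with indices $j_1<j_2<\cdots$, such that $x_l\in D_{j_l}$ and $j_{l+1}>\maxsupp(x_l)$. Subsequences of rapid sequences are rapid. An {\em $n$-average} is a vector
\[ n^{-1/2}(x_1+\dots+x_n), \]
where $(x_1,\dots,x_n)$ is rapid, $j_1\geq n$ and $\minsupp(x_1)\geq n$. Averages are unit vectors, and there are countably many of them.

Given a rapid sequence $(x_l)$ and an average $y$, let $l(y)$ be the least $l$ such that $\maxsupp(x_l)\geq\minsupp(y)$, or $\infty$ if there is none.

\begin{lemma}\label{lem:average}
Let $(x_l)$ be rapid, let $J$ be a set of $n$ of its subscripts, and let $x=n^{-1/2}\sum_{l\in J}x_l$. For every $m$-average $y$,
\[ \ip xy^2\leq\frac2n\ip{x_{l(y)}}y^2+\frac{8n}m, \]
where the first summand is omitted if $l(y)\notin J$.
\end{lemma}

\begin{proof}
If $l<l(y)$, then $\ip{x_l}y=0$. If $l>l(y)$, then
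\[ j_l>\maxsupp(x_{l(y)})\geq\minsupp(y)\geq m. \]
Write $y=m^{-1/2}(y_1+\dots+y_m)$. At most one $y_i$ has index $j_l$, and by \eqref{eq:D} all the others satisfy $|\ip{x_l}{y_i}|\leq1/m$. So $|\ip{x_l}y|\leq2m^{-1/2}$. The terms with $l\neq l(y)$ thus contribute at most $2\sqrt{n/m}$ to $|\ip xy|$. Now use $(a+b)^2\leq2a^2+2b^2$.
\end{proof}

Fix an infinite set $M$ of positive integers so sparse that
\begin{equation}\label{eq:M}
\sum_{m\in M,\ m>n}\frac1m\leq\frac1{64n^2}\qquad(n\in M),
\end{equation}
and an injection $\sigma$ from the set of finite sequences of averages into $M$. If $y$ is a term of a sequence $s$ of averages, its {\em weight} $w_s(y)$ is the value of $\sigma$ on the initial segment of $s$ preceding $y$. Terms of the same sequence have distinct weights. Terms of two sequences have equal weights only if they are preceded by the same initial segment.

We define a tree $\CT$ of finite sequences of averages by recursion on the last coordinate used. The empty sequence belongs to $\CT$. For $t\in\CT$ and $n=\sigma(t)$, we put $t\cat x$ in $\CT$ if and only if $x$ is an $n$-average, $t<x$, and
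\begin{equation}\label{eq:accept}
\sum_{y\in s,\ w_s(y)>n}\ip xy^2\leq\frac5n\qquad\mbox{for all } s\in\CT \mbox{ with } m(s)<\maxsupp(x).
\end{equation}
A branch $b$ of $\CT$ is an orthonormal sequence. Let $P_b$ be the projection onto its closed span.

\begin{lemma}\label{lem:HS}
Let $s,s'\in\CT$ and $n\geq0$. The sum of $\ip y{y'}^2$ over all $y\in s$ and $y'\in s'$ whose weights are distinct and both greater than $n$ is at most
\[ 16\sum_{m\in M,\ m>n}\frac1m. \]
Consequently $P_bP_c$ is a Hilbert--Schmidt operator for distinct branches $b,c$.
\end{lemma}

\begin{proof}
Let $y\in s$ have weight $m$, and consider the terms $y'\in s'$ of greater weight. By \eqref{eq:accept}, those with $\maxsupp(y')<\maxsupp(y)$ contribute at most $5/m$ to $\sum\ip y{y'}^2$. At most one of the others has a support which meets that of $y$. By Lemma~\ref{lem:average} and \eqref{eq:M}, it contributes at most $3/m$. The total for $y$ is therefore at most $8/m$. Summing over $y$, and then exchanging the roles of $s$ and $s'$, gives the bound.

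Distinct branches have only finitely many pairs of terms with equal weights. So the case $n=0$ shows that $\sum_{y\in b,\,y'\in c}\ip y{y'}^2$ is finite.
\end{proof}

The next proposition takes the place of saturation.

\begin{prop}\label{prop:extend}
Let $(x_l)$ be an infinite rapid sequence such that $\|P_bx_l\|\to0$ for every branch $b$. Let $t\in\CT$ and $n=\sigma(t)$. Then there is a set $J$ of size $n$ such that $t\cat x\in\CT$ for $x=n^{-1/2}\sum_{l\in J}x_l$.
\end{prop}

\begin{proof}
After discarding finitely many terms we have $t<x_1$, $j_1\geq n$ and $\minsupp(x_1)\geq n$. Every choice of $J$ then gives an $n$-average $x$ with $t<x$, and only \eqref{eq:accept} has to be arranged.

For $s\in\CT$, let $s^{<l}$ be the initial segment of $s$ formed by the terms $y$ with $l(y)<l$. Let $s^l$ be the set of terms $y$ with $l(y)=l$ and $w_s(y)>n$, and put
\[ c_l(s)=\sum_{y\in s^l}\ip{x_l}y^2\leq1. \]
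Say that $s$ {\em captures} $l$ if $c_l(s)\geq1/n$. If $l<l'$, then $s$ captures $l$ if and only if $s^{<l'}$ does. Define
\[ E_l=\{s^{<l}: s\in\CT \mbox{ captures } l\}. \]

\begin{claim}\label{claim:few}
Each $E_l$ has at most $2n$ elements.
\end{claim}

\noindent{\bf Proof of Claim~\ref{claim:few}.}
Suppose that $s_1,\dots,s_B$ capture $l$ and that the nodes $s_i^{<l}$ are distinct. For $i\neq j$, no term of $s_i^l$ has the same weight as a term of $s_j^l$. Otherwise these terms would be preceded by the same initial segment $r$, and we would have $s_i^{<l}=r^{<l}=s_j^{<l}$.

Let $v_i$ be the normalized projection of $x_l$ onto the span of $s_i^l$. Then $\ip{v_i}{x_l}\geq n^{-1/2}$. Lemma~\ref{lem:HS}, \eqref{eq:M} and the Cauchy--Schwarz inequality give $|\ip{v_i}{v_j}|\leq1/(2n)$ for $i\neq j$. Hence
\[ \frac{B^2}n\leq\Big\|\sum_iv_i\Big\|^2\leq B+\frac{B^2}{2n}, \]
and $B\leq2n$. This proves the claim.

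\begin{claim}\label{claim:one}
There is an infinite set $I$ such that every $s\in\CT$ captures at most one element of $I$.
\end{claim}

\noindent{\bf Proof of Claim~\ref{claim:one}.}
List the elements of each $E_l$ as $r_{l,1},r_{l,2},\dots$. Colour a pair $l<l'$ by the least $i$ such that $r_{l',i}$ captures $l$, and by $0$ if there is no such $i$. By Claim~\ref{claim:few} and Ramsey's theorem, there is an infinite homogeneous set $I$.

Suppose that its colour is $i\geq1$. For $l<l'$ in $I$, the node $r_{l',i}$ captures $l$, so $(r_{l',i})^{<l}$ lies in the finite set $E_l$. Let $l'$ tend to infinity along a subsequence of $I$ on which, for each $l\in I$, this initial segment is eventually constant. Call its eventual value $p_l$. For $l<k$ in $I$, the node $p_l$ is an initial segment of $p_k$, and $p_k$ captures $l$. The union of the $p_l$ is therefore a branch $b$, and $\|P_bx_l\|^2\geq1/n$ for every $l\in I$. This contradicts the hypothesis.

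So the colour is $0$. If some $s$ captured two elements $l<l'$ of $I$, then $s^{<l'}$ would be an element of $E_{l'}$ capturing $l$, which is impossible. This proves the claim.

\medskip

Take any $J\subseteq I$ of size $n$. For every $s\in\CT$ we have $\sum_{l\in J}c_l(s)\leq2$ by Claim~\ref{claim:one}. Lemma~\ref{lem:average} and \eqref{eq:M} now give
\[ \sum_{y\in s,\ w_s(y)>n}\ip xy^2
\leq\frac2n\sum_{l\in J}c_l(s)+8n\sum_{m\in M,\ m>n}\frac1m
\leq\frac4n+\frac1{8n}. \]
Thus \eqref{eq:accept} holds.
\end{proof}

\begin{theorem}\label{thm:hilbert}
On real or complex $\ell_2$ there is a Borel maximal almost orthogonal family of projections which has the cardinality of the continuum.
\end{theorem}

\begin{proof}
Let $\CA=\{P_b: b \mbox{ is a branch of } \CT\}$. By Lemma~\ref{lem:HS}, distinct branches give almost orthogonal projections of infinite rank. In particular $b\mapsto P_b$ is injective. It is also continuous, because the value of $P_b$ on the $k$-th coordinate vector depends only on the first $k+1$ terms of $b$. The branches of a countable tree form a Polish space, so $\CA$ is Borel by the Lusin--Souslin theorem.

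To prove maximality, suppose that $X$ is an infinite dimensional closed subspace with $P_bP_X$ compact for every branch $b$. Each $C_j$ meets each closed subspace of finite codimension in $X$. We can therefore choose recursively a rapid sequence $(x_l)_{l\geq1}$ with $\dist(x_l,X)\leq2^{-l-1}$. This sequence is weakly null and $\|x_l-P_Xx_l\|\to0$, so $\|P_bx_l\|\to0$ for every $b$. Repeated use of Proposition~\ref{prop:extend} produces a branch $c$ whose terms are averages of the $x_l$. Every term $y$ of $c$ is within distance $1/2$ of $X$, so $\|P_XP_cy\|\geq1/2$. Since these terms are orthonormal, $P_XP_c$ is not compact, a contradiction.

Next suppose that $\CA$ is finite or countable, and list the branches as $b_1,b_2,\dots$. The terms of a branch have distinct weights, and a term of weight $m$ has at least $m$ points in its support. So only $O(\sqrt N)$ terms of a branch have supports meeting the first $N$ coordinates. It follows that any finitely many $P_b$ have an infinite dimensional common kernel. Choose an orthonormal sequence $(u_r)$ with $P_{b_i}u_r=0$ for all $i\leq r$. The projection onto its closed span contradicts maximality. Hence $\CA$ is uncountable and, being Borel, has the cardinality of the continuum.

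Finally, let the same real matrices $P_b$ act on complex $\ell_2$. Only maximality needs an argument. Suppose that $Q$ is a projection of infinite rank with every $P_bQ$ compact, and let $\overline Q$ be its entrywise conjugate. The operator $A=Q+\overline Q$ is real and positive, and every $P_bA$ is compact. As $A\geq Q$, it is not compact. So for some $\delta>0$ the spectral projection of $A$ for $[\delta,\infty)$ has infinite rank. This projection is real and has the form $AS$ with $S$ bounded. It is therefore almost orthogonal to every $P_b$, contrary to the real case.
\end{proof}

\section{Conclusion}

For vector spaces of countable dimension over a countable field, Mathias's theorem holds precisely in the indivisible case. In every other case there is a closed mad family, and each infinite dimensional subspace is comparable, up to finite dimension, with one of its members. In Hilbert space, distortion yields a Borel family which is maximal for almost orthogonality.

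Hilbert space also has a weaker notion of almost disjointness: two nonzero projections in the Calkin algebra are {\em incompatible} if no nonzero projection lies below both. Theorem~\ref{thm:hilbert} does not decide this version of the problem, since a projection can be incompatible with every $P_b$ without being orthogonal to all of them.

\begin{question}
Is there an infinite Borel family of projections on $\ell_2$ whose images in the Calkin algebra are pairwise incompatible and form a maximal antichain?
\end{question}

\end{document}
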